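\documentclass[reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\hy}[1]{\mathbf{#1}}
\newcommand{\Top}{\operatorname{top}}
\newcommand{\inc}{\subseteq}

\title[An exact criterion for the polydendriform equation]{Tridendriform algebras on hypergraph polytopes:\\ an exact criterion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We extend the shuffle product of Curien, Delcroix-Oger and Obradovi\'c to the faces of arbitrary hypergraph polytopes. We prove that its polydendriform equation holds at $q=-1$ if and only if two explicit connectivity conditions are met, and for all $q$ if and only if a third one is met as well. The criterion contains the theorem on strict clans. It corrects the semi-strict and anti-strict theorems, to which we give counterexamples, and it applies to families outside these three frameworks. We also show that no extension of the strict product is polydendriform without a hypothesis.
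\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Loday and Ronco \cite{LR} split the shuffle product of planar trees into three operations, which make the faces of the associahedra into a tridendriform algebra. Burgunder and Ronco \cite{BR} treated the faces of the permutohedra, giving a weight $q$ to the operation that merges two roots. Associative products on other graph associahedra were constructed by Ronco \cite{R} and by Forcey and Springfield \cite{FS}.

Curien, Delcroix-Oger and Obradovi\'c \cite{CDO1} moved the question to hypergraph polytopes \cite{DP}, or nestohedra \cite{P}. Their product takes one face for each of several hypergraphs $\hy H_a$, and returns a combination of faces for a hypergraph $\hy H$ on the union of their vertex sets. These hypergraphs form a \emph{preteam}. Associativity and the seven tridendriform relations are instances of a single \emph{polydendriform equation}, which compares shuffling in one step with shuffling in two steps. They prove it for every $q$ when the preteams are \emph{strict} \cite[Theorem 4.15]{CDO1}. They state it for $q=-1$ when the preteams are \emph{semi-strict} \cite[Theorem 4.26]{CDO1} and, in a recent sequel, when they are \emph{anti-strict} \cite[Theorem 3.4]{CDO2}. (Our references to these two papers are to their arXiv versions.)

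We drop all three assumptions. The recursion of \cite{CDO2} can be made to run on every preteam, and it then extends all these products. Our main result, Theorem \ref{main}, says when it is polydendriform. For $q=-1$ there are exactly two obstructions, which we call \emph{reconnection} and \emph{deadlock}. When both are absent, the equation holds for all $q$ precisely if each connected set of the intermediate hypergraph is connected in an input or in the output. Otherwise it fails for every $q\neq-1$, except possibly when $1+q$ is a root of unity other than $1$. These exceptions do occur, and we do not classify them. They cannot occur for graph associahedra, where the answer is thus complete for every $q$. After a rescaling of the product, which changes nothing on strict teams, the criterion for $q=-1$ is exact for all hypergraphs and all $q\neq0$.

Both obstructions appear within the earlier frameworks, so that the semi-strict and anti-strict theorems are not correct as stated. We give the missing hypothesis in each case. The strict theorem is unaffected, and so are the algebras obtained by concatenating simplices, hypercubes, erosohedra or cyclohedra. Finally, one could hope that a better product would need no hypothesis. We prove that there is no such product.

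The two counterexamples are computed in \S\ref{prologue}. In \S\ref{polytopes} we describe faces by height functions. The product, the criterion and its consequences occupy \S\ref{shuffle}, and \S\ref{open} lists what is left open.

\section{Prologue}\label{prologue}

A face of a hypergraph polytope is a tree of sets of vertices. We write, for instance, $24(1,5)$ for the tree with root $\{2,4\}$ and children $\{1\}$ and $\{5\}$. To shuffle several trees into $\hy H$, one selects $k\geq1$ of their roots and merges them into a new root, with weight $q^{k-1}$. One removes this root from $\hy H$, restricts the trees to each remaining component, and continues in each component separately. Precise definitions follow in \S\ref{polytopes} and \S\ref{product}. Here are two ways in which associativity can fail.

\begin{example}[A reconnection]\label{ex-rec}
Shuffle $1(2)$, $3$ and $4$ into the complete graph on $\{1,2,3,4\}$. The vertex $1$ is an ancestor of $2$ in every term.

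Now first shuffle $1(2)$ and $3$ into the simplex on $\{1,2,3\}$, the hypergraph whose only connected sets are the singletons and the whole set. This gives
\[
1(2,3)+3(1,2)+q\,13(2).
\]
The middle term has forgotten the order of $1$ and $2$, which the complete graph connects again. Shuffling with $4$ therefore produces $4(3(2(1)))$ with coefficient $1$.
\end{example}

\begin{example}[A deadlock]\label{ex-dead}
Shuffle the one-node trees $15$, $24$ and $3$ into the path $1-2-3-4-5$. The terms with root $3$ are the nine terms of
\[
3\bigl(\,1(2)+2(1)+q\,12\,,\ 4(5)+5(4)+q\,45\,\bigr).
\]
Now first shuffle $15$ and $24$ into the path $1-2-4-5$, which gives
\[
15(24)+24(1,5)+q\,1245.
\]
After shuffling with $3$, only three terms have root $3$:
\[
3(1(2),5(4))+3(2(1),4(5))+q\,3(12,45).
\]
The missing term $3(1(2),4(5))$ would require each of $15$ and $24$ to be selected before the other.
\end{example}

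\section{Hypergraph polytopes}\label{polytopes}

A \emph{hypergraph} $\hy G$ on a finite set $V$ is a set of non-empty subsets of $V$ that includes the singletons. For $W\inc V$, its members contained in $W$ form the hypergraph $\hy G_W$. A \emph{tube} is a non-empty set $W$ such that $\hy G_W$ is connected. The union of two tubes that meet is a tube. Hence the maximal tubes contained in a set $W$ partition it; they are its \emph{components}. Only the tubes of a hypergraph will matter.

A \emph{forest} $E$ on $W$ is a rooted forest whose nodes are the blocks of a partition of $W$. We write $|E|$ for its number of nodes. The \emph{span} $E_x$ of $x\in W$ is the union of the node of $x$ and of all its descendants. A family $(E_x)_{x\in W}$ of subsets of $W$ is the family of spans of a forest exactly when
\begin{itemize}
\item $x\in E_x$, and $y\in E_x$ implies $E_y\inc E_x$;
\item any two members are nested or disjoint.
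\end{itemize}
The nodes are then the classes of vertices having the same span.

Following \cite{COI}, a \emph{construct} of $\hy G$ on a tube $W$ is a tree $X(C)$, with root $\emptyset\neq X\inc W$, where $C$ is a construct on $W\setminus X$. A construct on an arbitrary set $W$ is a forest made of one construct on each component of $W$. When $\hy G$ is connected, its constructs on $V$ label the faces of its polytope. A \emph{construction} is a construct whose nodes are singletons.

For $h\in\mathbb R^W$ and $\emptyset\ne L\inc W$, let $\Top_h(L)$ be the set of points of $L$ where $h|_L$ is maximal. For a forest $E$ on $W$, put
\[
\sigma(E)=\{h\in\mathbb R^W\mid \Top_h(E_x)\text{ is the node of $x$, for all }x\in W\}.
\]
This set is never empty. If $h$ is defined on a larger set, $h\in\sigma(E)$ refers to its restriction. The next lemma is the familiar description of the normal fan of a nestohedron \cite{P,PRW}.

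\begin{lemma}\label{fan}
Let $h\in\mathbb R^W$.
\begin{enumerate}
\item[(a)] Exactly one construct $C$ of $\hy G$ on $W$ satisfies $h\in\sigma(C)$. Its span $C_x$ is the component of $x$ in $\{y\in W\mid h(y)\leq h(x)\}$.
\item[(b)] If $L\inc W$ is a tube and $x\in\Top_h(L)$, then $L\inc C_x$. The set $\Top_h(L)$ depends only on $C$ and $L$.
\end{enumerate}
\end{lemma}

\begin{proof}
The root on a component $K$ of $W$ has to be $\Top_h(K)$. Removing these roots, we get (a) by induction. The inclusion in (b) follows from (a). For every $g\in\sigma(C)$, the set $\Top_g(C_x)$ is the node of $x$, which meets $L$. So $\Top_g(L)$ is the intersection of this node with $L$.
\end{proof}

For $W'\inc W$, the \emph{restriction} $C|_{W'}$ is the construct on $W'$ determined by $h|_{W'}$, where $h\in\sigma(C)$. By (b) it does not depend on $h$. When $W'$ is a tube, this is the restriction of \cite{CDO1,CDO2}.

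For any forest $E$, let $E^{\hy G}_x$ be the $\hy G$-component of $x$ in $E_x$.

\begin{lemma}\label{split}
The sets $E^{\hy G}_x$ are the spans of a forest $E^{\hy G}$. The node of $x$ in $E^{\hy G}$ is the intersection of $E^{\hy G}_x$ with the node of $x$ in $E$. In particular $\sigma(E)\inc\sigma(E^{\hy G})$.
\end{lemma}

\begin{proof}
If $E_y\inc E_x$ and $E^{\hy G}_y$ meets $E^{\hy G}_x$, then $E^{\hy G}_y\inc E^{\hy G}_x$ by maximality of components. This gives the properties of spans. If $E^{\hy G}_y=E^{\hy G}_x$, then $y\in E_x$ and $x\in E_y$, so $E_y=E_x$. Conversely, $E_y=E_x$ and $y\in E^{\hy G}_x$ imply $E^{\hy G}_y=E^{\hy G}_x$.
\end{proof}

\section{Shuffle product}\label{shuffle}

We work over a field $\Bbbk$ of characteristic zero, with $q\in\Bbbk$ and the convention $0^0=1$.

\subsection{Preteams and their product}\label{product}

We use the vocabulary of \cite{CDO1,CDO2}. A \emph{preteam} $\tau=(\{\hy H_a\mid a\in A\},\hy H)$ consists of connected hypergraphs such that the vertex sets $H_a$ of the \emph{participants} $\hy H_a$ partition the vertex set $V$ of $\hy H$. Let $\hy G$ be the disjoint union of the participants. A \emph{delegation} is a choice of one construct of each participant, that is, a construct of $\hy G$ on $V$. The preteam is
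\begin{itemize}
\item a \emph{strict team} if every tube of $\hy G$ is a tube of $\hy H$;
\item a \emph{semi-strict team} if, for every $W\inc V$, each $\hy G$-component of $W$ either lies in one $\hy H$-component of $W$ or is a union of one-element $\hy H$-components of $W$;
\item an \emph{anti-strict team} if, for every tube $K$ of $\hy H$, each non-empty $K\cap H_a$ is a tube of $\hy H_a$.
\end{itemize}

Let $\hy G$ and $\hy H$ be any two hypergraphs on $V$, and let $W\inc V$. We define a linear map $T^W=T^W_{\hy G,\hy H}$ from combinations of constructs of $\hy G$ on $W$ to combinations of constructs of $\hy H$ on $W$. It fixes the empty forest. If $W$ has several $\hy H$-components $K$, then $T^W(C)$ is the juxtaposition of the $T^K(C|_K)$, expanded multilinearly. If $W$ is a tube of $\hy H$ and $C$ has roots $X_1,\dots,X_k$, then
\begin{equation}\label{defT}
T^W(C)=\sum_{\emptyset\neq I\inc\{1,\dots,k\}}q^{|I|-1}\,X_I\bigl(T^{W\setminus X_I}(C|_{W\setminus X_I})\bigr),
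\qquad X_I=\bigcup_{i\in I}X_i.
\end{equation}
For a delegation $\delta$ of $\tau$ with roots $X_a$, and for $\emptyset\neq B\inc A$, we set
\begin{equation}\label{defstar}
\ast^\tau_B(\delta)=X_B\bigl(T^{V\setminus X_B}(\delta|_{V\setminus X_B})\bigr),
\qquad
\ast^\tau(\delta)=\sum_{\emptyset\neq B\inc A}q^{|B|-1}\ast^\tau_B(\delta).
\end{equation}
Thus $\ast^\tau=T^V$. For an anti-strict team this is the definition of \cite{CDO2}. For a strict or semi-strict team, restriction either keeps a remaining tree intact or breaks it into single vertices, and we recover the definition of \cite{CDO1}.

Now let $a_0\in A$, and let $\tau'=(\{\hy H_{a'}\mid a'\in A'\},\hy H_{a_0})$ be a second preteam. The \emph{grafting} $\tau''$ is obtained from $\tau$ by replacing $\hy H_{a_0}$ by the participants of $\tau'$. Its index set is $A''=(A\setminus\{a_0\})\sqcup A'$. Given a delegation $\delta''$ of $\tau''$, let $\delta'$ be its part indexed by $A'$. Let $\delta[U]$ be the delegation of $\tau$ that has $U$ at $a_0$ and agrees with $\delta''$ elsewhere; this is extended linearly in $U$. The pair $(\tau,\tau')$ satisfies the \emph{polydendriform equation} if, for all $\delta''$ and all $\emptyset\neq B''\inc A''$,
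\begin{equation}\label{P}\tag{P}
\ast^{\tau''}_{B''}(\delta'')=
\begin{cases}
\ast^\tau_{B''}\bigl(\delta[\ast^{\tau'}(\delta')]\bigr)&\text{if }B'=\emptyset,\\[2pt]
\ast^\tau_{B}\bigl(\delta[\ast^{\tau'}_{B'}(\delta')]\bigr)&\text{if }B'\neq\emptyset,
\end{cases}
\end{equation}
where $B'=B''\cap A'$ and $B=(B''\setminus A')\cup\{a_0\}$. In the second case we have $|B''|-1=(|B|-1)+(|B'|-1)$. So, as in \cite{CDO1}, summing with weights $q^{|B''|-1}$ gives associativity:
\begin{equation}\label{assoc}
\ast^{\tau''}(\delta'')=\ast^\tau\bigl(\delta[\ast^{\tau'}(\delta')]\bigr).
\end{equation}
Different sets $B''$ give different roots. Hence \eqref{assoc} is equivalent to \eqref{P} when $q\neq0$.

\subsection{A non-recursive form of the equation}

The following formula extends to all preteams the one given for strict teams in \cite[Proposition 4.22]{CDO1}, after \cite{R}.

\begin{lemma}\label{formula}
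Let $C$ and $D$ be constructs of $\hy G$ and $\hy H$ on $W$, and let $h\in\sigma(C)$. The coefficient of $D$ in $T^W(C)$ is $q^{|D^{\hy G}|-|D|}$ if $h\in\sigma(D^{\hy G})$, and $0$ otherwise. Moreover $T^W(C)\neq0$.
\end{lemma}

\begin{proof}
We use induction on $|W|$. The formula is multiplicative over $\hy H$-components, so we may assume that $D=X(D')$ is a tree. Let $S_1,\dots,S_k$ be the $\hy G$-components of $W$, so that the roots of $C$ are $X_i=\Top_h(S_i)$. Let $I=\{i\mid X\cap S_i\neq\emptyset\}$. The nodes of $D^{\hy G}$ are those of $(D')^{\hy G}$, with the same spans, and the sets $X\cap S_i$ for $i\in I$, with spans $S_i$. Therefore
\begin{equation}\label{step}
\begin{gathered}
h\in\sigma(D^{\hy G})\iff X=X_I\text{ and }h\in\sigma((D')^{\hy G}),\\
|D^{\hy G}|-|D|=|I|-1+|(D')^{\hy G}|-|D'|.
\end{gathered}
\end{equation}
The formula now follows from \eqref{defT}. Selecting a single root at every step yields a construct with coefficient $1$, which proves the last claim.
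\end{proof}

A pair $(\tau,\tau')$ gives three hypergraphs on $V$:
\[
\hy G_1=\bigsqcup_{a\in A''}\hy H_a,\qquad \hy G_2=\bigsqcup_{a\in A}\hy H_a,\qquad \hy G_3=\hy H.
\]
We speak of $i$-tubes, $i$-components and $i$-constructs. We write $E^{(i)}$ for $E^{\hy G_i}$ and $T_{ij}$ for $T_{\hy G_i,\hy G_j}$.

\begin{lemma}\label{reduction}
The pair $(\tau,\tau')$ satisfies \eqref{P} if and only if $T_{13}^W=T_{23}^W\,T_{12}^W$ for all $W\inc V$.
\end{lemma}

\begin{proof}
Given $\delta''$ and $B''$, put $X=X_{B''}$, $W=V\setminus X$ and $C=\delta''|_W$. The left side of \eqref{P} is $X(T^W_{13}C)$.

On the right side, the selected roots have union $X$ in every term of the argument $\delta[\cdots]$. We claim that the restriction of this argument to $W$ is $T_{12}^WC$. Outside $H_{a_0}$ the hypergraphs $\hy G_1$ and $\hy G_2$ agree, and $T_{12}$ is the identity. On $W\cap H_{a_0}$ the claim is the definition of $\ast^{\tau'}$ if $B'=\emptyset$, and that of $\ast^{\tau'}_{B'}$ otherwise. So the right side is $X(T^W_{23}T^W_{12}C)$.

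Every $1$-construct $C$ on a set $W\subsetneq V$ arises in this way. Indeed, extend some $h\in\sigma(C)$ by a large constant on $V\setminus W$, let $\delta''$ be the resulting $1$-construct, and let $B''$ index the participants that meet $V\setminus W$. Finally, the identity for $W=V$ is \eqref{assoc}, which follows from \eqref{P}.
\end{proof}

\subsection{The criterion}

A \emph{configuration} consists of a $3$-construct $D$ on some subset of $V$ and of vertices $x_1,\dots,x_m$ of $D$ such that the sets $Q_j=D^{(2)}_{x_j}$ are pairwise disjoint and their union $R$ is a $2$-tube. Put $M_j=D^{(1)}_{x_j}$. Thus $Q_j$ and $M_j$ are the $2$-component and the $1$-component of $x_j$ in its span $D_{x_j}$. The configuration is a \emph{deadlock} of $D$ if $M_1\cup\dots\cup M_m$ contains no $1$-component of $R$. Consider the following conditions.

\begin{itemize}
\item[(C1)] \emph{No reconnection.} If a $1$-tube $S$ lies in a $3$-tube $K$, then there is a $2$-tube $Q$ with $S\inc Q\inc K$.
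\item[(C2)] \emph{No deadlock.} No configuration is a deadlock.
\item[(C3)] Every $2$-tube is a $1$-tube or a $3$-tube.
\end{itemize}

Since $\hy G_1$ and $\hy G_2$ agree outside $H_{a_0}$, only the tubes $S$, $R$ and the $2$-tubes that lie in $H_{a_0}$ need to be examined. In Example \ref{ex-rec}, (C1) fails for $S=K=\{1,2\}$. In Example \ref{ex-dead}, the construct $D=3(12,45)$ has the deadlock $x_1=1$, $x_2=4$: here $M_1\cup M_2=\{1,4\}$, while the $1$-components of $R$ are $\{1,5\}$ and $\{2,4\}$.

\begin{theorem}\label{main}
Let $\tau$ and $\tau'$ be arbitrary preteams, composable along $a_0$.
\begin{enumerate}
\item[(i)] For $q=-1$, the polydendriform equation holds if and only if {\rm(C1)} and {\rm(C2)} hold.
\item[(ii)] For every $q$, conditions {\rm(C1)} and {\rm(C2)} are necessary, and conditions {\rm(C1)--(C3)} are sufficient.
\item[(iii)] Let $q\neq-1$. Suppose that $q=0$, or that $1+q$ is not a root of unity, or that $\hy H_{a_0}$ is a graph. Then the equation holds if and only if {\rm(C1)--(C3)} hold.
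\end{enumerate}
\end{theorem}

We prepare the proof with three observations and three lemmas.

\begin{itemize}
\item[(O1)] A configuration with $m=1$ is not a deadlock, since $M_1$ contains the $1$-component of $x_1$ in $Q_1$.
\item[(O2)] In a configuration, a set $L\inc R$ that is both a $2$-tube and a $3$-tube lies in one $Q_j$. Indeed, Lemma \ref{fan}(b) gives $z\in L$ with $L\inc D_z$. Hence $L\inc D^{(2)}_z\inc Q_j$, where $z\in Q_j$. In particular, $R$ is not a $3$-tube if $m\geq2$.
\item[(O3)] In a finite multigraph, the vertices can be assigned pairwise distinct incident edges if and only if no component is a tree. A tree has too few edges. In any other component, take a spanning tree and one more edge, give that edge to one of its ends, and give every other vertex the first edge on its tree path to that end.
\end{itemize}

\begin{lemma}\label{necC1}
For every $q$, equation \eqref{P} implies {\rm(C1)}.
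\end{lemma}

\begin{proof}
Suppose that (C1) fails. Then some $3$-tube $K$ has a $1$-component $S$ that lies in no $2$-component of $K$. Choose $x\in S$, let $Q$ be its $2$-component in $K$, and let $S'\subsetneq S$ be its $1$-component in $Q$. Let $C$ be the $1$-construct on $K$ given by a constant height function. The root of each term of $T_{13}^KC$ is a union of $1$-components of $K$, so it is not $S'$.

A term of $T_{23}^KT_{12}^KC$ has root $S'$ exactly when the first step of $T_{12}$ on $Q$ selects $S'$ alone, and the first step of $T_{23}$ selects that root alone. Both choices have weight $1$. With $W=K\setminus S'$, these terms add up to $S'\bigl(T^W_{23}T^W_{12}(C|_W)\bigr)$. If \eqref{P} holds, this equals $S'\bigl(T^W_{13}(C|_W)\bigr)$ by Lemma \ref{reduction}, and is non-zero by Lemma \ref{formula}. This contradicts Lemma \ref{reduction} for $K$.
\end{proof}

Let $E$ be a forest on $W$ whose spans are $2$-tubes. By Lemma \ref{fan}(b), $\sigma(E)$ is a union of sets $\sigma(U)$, where $U$ is a $2$-construct on $W$. Put $w(E)=|E^{(1)}|-|E|$ and, for $h\in\mathbb R^W$,
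\[
\Phi(E,h)=\begin{cases}q^{w(E)}&\text{if }h\in\sigma(E^{(1)}),\\0&\text{otherwise,}\end{cases}
\qquad\qquad
\Psi(E,h)=\sum_{\sigma(U)\inc\sigma(E)}\Phi(U,h),
\]
the sum being over $2$-constructs. Condition (C1) gives $(D^{(2)})^{(1)}=D^{(1)}$ for every $3$-construct $D$. By Lemmas \ref{formula} and \ref{reduction}, under (C1) the equation \eqref{P} is therefore equivalent to
\begin{equation}\label{coeff}
q^{|D^{(2)}|-|D|}\bigl(\Psi(D^{(2)},h)-\Phi(D^{(2)},h)\bigr)=0
\end{equation}
for all $W\inc V$, all $3$-constructs $D$ on $W$ and all $h\in\mathbb R^W$.

\begin{lemma}\label{necC2}
Assume \eqref{P}. Then no construction has a deadlock. If $q\neq0$, then {\rm(C2)} holds.
\end{lemma}

\begin{proof}
We have (C1) by Lemma \ref{necC1}. Suppose that $D$ has a deadlock, and put $E=D^{(2)}$ and $M=\bigcup_jM_j$. Take $h\in\sigma(E^{(1)})$ and subtract a large constant from it on $M$. Since $M$ is a union of spans of $E^{(1)}$, we still have $h\in\sigma(E^{(1)})$. Every $1$-component of $R$ has a vertex outside $M$. So no $x_j$ maximises $h$ on its $1$-component in $R$.

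Let $U$ be a $2$-construct with $\sigma(U)\inc\sigma(E)$, and let $g\in\sigma(U)$. The set $\Top_g(R)$ meets some $Q_j$, so it contains $\Top_g(Q_j)$, and hence $x_j$. By Lemma \ref{fan}(b), $R\inc U_{x_j}$. Thus $U^{(1)}_{x_j}$ contains the $1$-component of $x_j$ in $R$, and $h\notin\sigma(U^{(1)})$.

We conclude that $\Psi(E,h)=0$, and \eqref{coeff} becomes $q^{|D^{(1)}|-|D|}=0$. This is false if $q\neq0$. It is also false if $D$ is a construction, since the exponent is then zero.
\end{proof}

The next lemma is the main step. Its final cancellation takes the place of the binomial identity used in \cite[Lemma 4.25]{CDO1}.

\begin{lemma}\label{key}
Assume {\rm(C1)}. Let $D$ be a $3$-construct without deadlock, let $W$ be a union of spans of $D^{(2)}$, and let $E$ be the subforest of $D^{(2)}$ on $W$. Then $\Psi(E,h)=\Phi(E,h)$ for all $h$, in each of the following cases:
\begin{enumerate}
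\item[(a)] $q=-1$;
\item[(b)] $q$ is arbitrary, and every $2$-tube contained in $W$ is a $1$-tube or a $3$-tube.
\end{enumerate}
\end{lemma}

\begin{proof}
Both sides are polynomials in $q$, so we may assume $q\neq0$. We use induction on $|W|$, the empty case being clear. Both sides are multiplicative over the $2$-components of $W$, which are unions of spans. So we may assume that $W=R$ is a $2$-tube.

Let $Z_1,\dots,Z_m$ be the roots of $E$, and $Q_1,\dots,Q_m$ their spans. Every choice of vertices $x_j\in Z_j$ is a configuration of $D$. Let $S_1,\dots,S_k$ be the $1$-components of $R$, and put $X_i=\Top_h(S_i)$. Call a set $X$ \emph{admissible} if
\[
X=\bigcup_{i\in I}X_i=\bigcup_{j\in J}Z_j
\]
for some $I$ and $J$, which are then unique. Let $e(X)$ be the number of nodes of $E^{(1)}$ contained in $X$, and put
\[
\chi(X)=|I|+|J|-e(X).
\]
The admissible sets, including $\emptyset$, are closed under union, intersection and difference, and $\chi$ is additive on disjoint unions.

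\smallskip
\emph{Step 1: a recursion.} A $2$-construct $U=X(U')$ satisfies $\sigma(U)\inc\sigma(E)$ if and only if $X$ is a union of roots of $E$ and $\sigma(U')\inc\sigma(E\setminus X)$. Indeed, for $g\in\sigma(U)$ we have $\Top_g(Q_j)=X\cap Q_j$ whenever this intersection is non-empty. Combining this with \eqref{step}, we obtain
\begin{equation}\label{rec}
\Psi(E,h)=\sum_{X\neq\emptyset\text{ admissible}}q^{|I|-1}\,\Psi(E\setminus X,h).
\end{equation}
This identity is valid for $q=0$ too.

For admissible $X$, the conditions $h\in\sigma(E^{(1)})$ and $h\in\sigma((E\setminus X)^{(1)})$ are equivalent. They make the same demands at vertices outside $X$. For $x\in X$, say $x\in X_i\cap Z_j$, the span $M=E^{(1)}_x$ lies in $S_i\cap Q_j$, and so
\[
\Top_h(M)=M\cap X_i=M\cap X=M\cap Z_j .
\]
This is the node of $x$ in $E^{(1)}$, so the demand at $x$ is always met. Moreover $w(E)=w(E\setminus X)+e(X)-|J|$. By induction, \eqref{rec} becomes
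\begin{equation}\label{local}
\Psi(E,h)=\Phi(E,h)\sum_{X\neq\emptyset\text{ admissible}}q^{\chi(X)-1}.
\end{equation}
We may now assume that $h\in\sigma(E^{(1)})$, and must show that the sum is $1$.

\smallskip
\emph{Step 2: a tree.} Form a bipartite multigraph $\Gamma$ on the vertices $S_1,\dots,S_k$ and $Q_1,\dots,Q_m$. Its edges are the nodes $N$ of $E^{(1)}$ contained in $\bigcup_jZ_j$, and $N$ joins the $S_i$ and the $Q_j$ that contain it. The spans in $E^{(1)}$ of the edges are distinct $1$-components of the sets $Q_j$, so they are pairwise disjoint. Call $S_i$ \emph{full} if it is the union of the spans of its edges.

We claim that some component $\Gamma_0$ of $\Gamma$ is a tree in which every $S_i$ is full. Suppose not, and add a loop at each $S_i$ that is not full. No component is now a tree, so (O3) assigns distinct incident edges to the vertices. Choose $x_j$ in the edge assigned to $Q_j$; the span of that edge is then $M_j$. A set $S_i$ that is not full is not contained in $\bigcup_jM_j$. Neither is a full one, because the span of the edge assigned to it is disjoint from all the $M_j$. This is a deadlock of $D$, and the claim follows.

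\smallskip
\emph{Step 3: an admissible set with $\chi=1$.} Let $S_i$ be a vertex of $\Gamma_0$. Since $S_i$ is full and $h\in\sigma(E^{(1)})$, the set $X_i$ is the union of one or more edges at $S_i$. Call these its top edges, and delete from $\Gamma_0$ all edges that are not top edges. If $r$ edges are deleted, $r+1$ trees remain. So one of them, $\Gamma_1$, contains no vertex $Q_j$ that has lost an edge.

The edges of $\Gamma_1$ at one of its vertices $Q_j$ have union $Z_j$, and those at one of its vertices $S_i$ have union $X_i$. The union $X_0$ of all the edges of $\Gamma_1$ is therefore non-empty and admissible. The number $\chi(X_0)$ counts the vertices of $\Gamma_1$ minus its edges, so it equals $1$.

\smallskip
\emph{Step 4: the sum.} In case (a), the symmetric difference $X\mapsto X\mathbin{\triangle}X_0$ is an involution on admissible sets, and it changes the parity of $\chi$. Hence the sum of $(-1)^{\chi(X)}$ over all admissible sets vanishes. The empty set contributes $1$, so the sum in \eqref{local} is $1$.

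In case (b), either $m=1$ or, by (O2), $R$ is a $1$-tube and $k=1$. Either way $X_0$ is the only non-empty admissible set, and the sum is again $1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
All the sufficiency claims follow from Lemma \ref{key} and \eqref{coeff}. Now assume \eqref{P}. Lemmas \ref{necC1} and \ref{necC2} give (C1), and also (C2) when $q\neq0$. It remains to prove (C3) under the hypotheses of (iii), and (C2) when $q=0$.

\smallskip
Suppose that (C3) fails, and let $R$ be a minimal $2$-tube that is neither a $1$-tube nor a $3$-tube. There are $x,y\in R$ lying in different $1$-components and in different $3$-components of $R$. To find them, take $u,v$ in different $1$-components. If they share a $3$-component, pair a vertex outside it with a suitable one of $u,v$.

Choose an injective $h\in\mathbb R^R$ whose two largest values are at $x$ and $y$. Let $D$ be the $3$-construct on $R$ with $h\in\sigma(D)$, and put $E=D^{(2)}$. It is a construction, so $D$ has no deadlock by Lemma \ref{necC2}. All nodes are singletons and $h\in\sigma(E^{(1)})$, so $\Phi(E\setminus X,h)=1$ for every union $X$ of roots of $E$. We get $\Psi(E,h)=1$ from \eqref{coeff}. For $X\neq\emptyset$, we get $\Psi(E\setminus X,h)=1$ from Lemma \ref{key}(b) and the minimality of $R$.

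Let $Y$ be the set of vertices that are roots of $E$ and maximise $h$ on their $1$-component of $R$. The admissible sets are the subsets of $Y$. As $x,y\in Y$, we have $c=|Y|\geq2$, and \eqref{rec} reads
\begin{equation}\label{count}
\sum_{i=1}^{c}\binom ci q^{i-1}=1 .
\end{equation}
For $q=0$ this says $c=1$, which is false. For $q\neq0,-1$ it says $(1+q)^{c-1}=1$, so $1+q$ is a root of unity.

Suppose that $\hy H_{a_0}$ is a graph. We have $R\inc H_{a_0}$, and cutting an edge of a spanning tree splits $R$ into two smaller $2$-tubes. Each of them is a $1$-tube or a $3$-tube. Each therefore contains at most one element of $Y$: in the first case because $h$ is injective, and in the second by (O2). So $c=2$, and \eqref{count} gives $q=-1$. This proves (C3) in all the cases of (iii).

\smallskip
Finally let $q=0$, so that (C1) and (C3) hold. Consider a configuration of a construct $D$. By (O1) we may assume $m\geq2$, and then $R$ is a $1$-tube by (O2) and (C3). It suffices to show that $M_j=Q_j$ for each $j$.

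Fix $j$. Take $g\in\sigma(D)$ with distinct values on distinct nodes, and perturb it slightly into an injective function for which $x_j$ is highest in its node. By Lemma \ref{fan}(a), the resulting construction $\bar D$ satisfies $\bar D_z\inc D_z$ for all $z$, with equality for $z=x_j$. So the maximal sets among the $\bar D^{(2)}_z$, $z\in R$, partition $R$, and $Q_j$ is one of them. Their roots form a configuration of $\bar D$, which is not a deadlock by Lemma \ref{necC2}. As $R$ is a $1$-tube, the spans of these roots in $\bar D^{(1)}$ cover $R$. By (C1), each lies in the corresponding span in $\bar D^{(2)}$, and so equals it. In particular $Q_j=\bar D^{(1)}_{x_j}=M_j$.
\end{proof}

\begin{example}\label{ex-roots}
No root of unity can be dropped from the exceptions in (iii). Let $\tau'$ shuffle $n\geq2$ single vertices into a simplex, and let $\tau$ shuffle this simplex and one more vertex into a larger simplex. Condition (C3) fails. The only non-trivial instance of \eqref{P} selects the extra vertex alone, and it is \eqref{count} with $c=n$. So \eqref{P} holds exactly when $q=-1$, or $q\neq0$ and $(1+q)^{n-1}=1$.
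\end{example}

\subsection{Arbitrary non-zero weights}

Condition (C3) can be avoided by using the grading by the number of nodes. Let $q\neq0$. Define $\hat\ast_B(\delta)$ by computing $\ast_B(\delta)$ with weight $-1$ and then multiplying the coefficient of each construct $U$ by $(-q)^{|\delta|-|U|-|B|+1}$. Put $\hat\ast=\sum_Bq^{|B|-1}\hat\ast_B$.

\begin{corollary}\label{rescale}
Let $q\neq0$. On strict teams, the operations $\hat\ast_B$ are the operations of weight $q$ of \cite{CDO1}. On an arbitrary pair $(\tau,\tau')$, they satisfy the polydendriform equation if and only if {\rm(C1)} and {\rm(C2)} hold.
\end{corollary}

\begin{proof}
On a strict team the recursion never splits a node of $\delta$, and each factor $q$ records the loss of one node by merging. So a term $U$ of $\ast_B(\delta)$ has coefficient $q^{|\delta|-|U|-|B|+1}$, which proves the first claim.

The product $\hat\ast$ is the product of weight $-1$ with the coefficient of $U$ multiplied by $(-q)^{|\delta|-|U|}$. Hence passing from weight $-1$ to the new operations multiplies the coefficient of $U$ on both sides of \eqref{P} by the same non-zero scalar $(-q)^{|\delta''|-|U|-|B''|+1}$. Apply Theorem \ref{main}(i).
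\end{proof}

\subsection{Strict, semi-strict and anti-strict teams}

An \emph{associative clan} is a set of teams closed under grafting and under the decompositions met in the recursion. The preteams made of simplices and complete graphs are all semi-strict, and they form an associative clan. So Example \ref{ex-rec}, with $q=-1$, contradicts \cite[Theorem 4.26]{CDO1}. The anti-strict teams also form an associative clan, and Example \ref{ex-dead} contradicts \cite[Theorem 3.4]{CDO2}. Its three teams even belong to the clan of trees of associahedra \cite[Example 2.4]{CDO2}. We now give the corrected statements.

\begin{corollary}\label{semi}
Let $\tau'$ be arbitrary. If $\tau$ is semi-strict, then \eqref{P} holds for $q=-1$ if and only if {\rm(C1)} holds. If $\tau$ is strict, the same is true for every $q$.
\end{corollary}

\begin{proof}
We check (C2). Given a configuration, put $W=\bigcup_jD_{x_j}$. Suppose first that $R$ lies in a $3$-component $K$ of $W$. Lemma \ref{fan}(b) gives $K\inc D_z\inc D_{x_j}$ for some $z\in K$ and some $j$. Then $R=Q_j$, and (O1) applies. Otherwise, by semi-strictness, every vertex of $R$ is a $3$-component of $W$. Then $D_{x_j}=\{x_j\}$ for all $j$, and $\bigcup_jM_j=R$. If $\tau$ is strict, (C3) holds as well.
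\end{proof}

Condition (C1) is automatic when $\tau'$ is strict, so this recovers \cite[Theorem 4.15]{CDO1}. It is also automatic when $\tau$ is anti-strict: for $S\inc H_a$, take $Q=K\cap H_a$. The teams of simplices, the ordered teams of hypercubes and the teams of erosohedra in \cite{CDO1} are both semi-strict and anti-strict. They therefore do satisfy \eqref{P} for $q=-1$.

For $W\inc V$, let $\Gamma_W$ be the following bipartite graph. Its vertices are the $\hy H$-components of $W$ that meet $H_{a_0}$, and the participants of $\tau'$ that meet $W$. A component and a participant are joined when they intersect.

\begin{corollary}\label{anti}
Let $\tau$ and $\tau'$ be anti-strict. Then \eqref{P} holds for $q=-1$ if and only if some component of $\Gamma_W$ is a tree whenever $W\cap H_{a_0}$ is a tube of $\hy H_{a_0}$.
\end{corollary}

\begin{proof}
Only (C2) is at stake. In a configuration with $R\inc H_{a_0}$, we have $Q_j=D_{x_j}\cap H_{a_0}$. The spans $D_{x_j}$ are then pairwise disjoint. By Lemma \ref{fan}(b) they are the $\hy H$-components of their union $W$, and $R=W\cap H_{a_0}$. Conversely, let $W\cap H_{a_0}$ be a tube, and choose a vertex of $H_{a_0}$ in each component of $W$ that meets $H_{a_0}$. This is a configuration of the construct on $W$ whose trees have one node each.

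By anti-strictness, $M_j$ is the intersection of $D_{x_j}$ with the participant of $\tau'$ containing $x_j$. The $1$-components of $R$ are its non-empty intersections with these participants. So a deadlock amounts to choosing an edge of $\Gamma_W$ at each component of $W$ in $\Gamma_W$, in such a way that every participant keeps an unchosen edge. We conclude by (O3).
\end{proof}

\begin{example}[Graphs with a cycle attached]
The criterion also applies outside the three frameworks. Fix any graph $\hy F$ on $\mathbb Z_{\leq0}$ that contains the edges $\{i-1,i\}$. For a finite interval $X\inc\mathbb Z$, let $X_+$ be its positive part. Let $\hy H^X$ be the graph on $X$ with the edges of $\hy F_X$, the edges $\{i,i+1\}$ and, if $|X_+|\geq3$, the \emph{closing edge} $\{\min X_+,\max X_+\}$. Consider the preteams obtained by cutting an interval into subintervals. We claim that every composable pair satisfies (C1) and (C2). Put $J=H_{a_0}$.

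A tube $K$ of $\hy H^V$ meets the cycle on $V_+$ in an arc, possibly empty or full. So it also meets the cycle on $J_+$ in an arc. Every edge of $\hy G_1$ within $K\cap J$ is an edge of $\hy H^J$ or has both ends in this last arc. This gives (C1).

Every edge of $\hy H^J$, except perhaps the closing one, is an edge of $\hy H^V$. By (O2), a configuration in $J$ has $m\leq2$. If $m=2$, then $Q_1$ and $Q_2$ are the two pieces of $R$ left by omitting the closing edge, and one of them is a final segment of $J$. At most one participant of $\tau'$ meets both, so at most one edge of $\hy G_1$ joins them, namely the closing edge of that participant. If some $M_j$ meets no such edge, it is a $1$-component of $R$. Otherwise $M_1\cup M_2$ is one. This gives (C2).

Applying \eqref{P} to the two bracketings of three consecutive intervals yields the seven tridendriform relations, as in \cite[Proposition 4.18]{CDO1}. By Corollary \ref{rescale}, the constructs of all the $\hy H^X$ thus span a $q$-tridendriform algebra for every $q\neq0$, products over non-consecutive intervals being zero. Positive intervals give the cyclohedra of \cite{CDO2} under concatenation, and non-positive intervals give strict teams.

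If $\hy F$ is the path together with the edge $\{-3,0\}$, the team that cuts $[-3,5]$ into $[-3,-1]$, $[0,4]$ and $\{5\}$ lies in none of the earlier frameworks. The tube $K=\{-3,-1,0\}$ shows that it is not anti-strict, and the set $W=\{0,1,2,4\}$ shows that it is not semi-strict.
\end{example}

\subsection{The limits of any extension}

The failures of \S\ref{prologue} cannot be removed by changing the definition \eqref{defstar}. By a \emph{system of operations} on a class of preteams we mean arbitrary linear maps $\ast_B^\tau$ from combinations of delegations to combinations of constructs, with $\ast^\tau=\sum_Bq^{|B|-1}\ast^\tau_B$.

\begin{proposition}
Let $q$ be arbitrary. Consider systems of operations that agree with \eqref{defstar} on strict teams.
\begin{enumerate}
\item[(a)] No such system satisfies \eqref{P} on all preteams, or even on the semi-strict clan of simplices and complete graphs.
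\item[(b)] No such system satisfies \eqref{P} on all anti-strict teams if it also obeys the rule $\ast_{\{c\}}(U,c)=c(U|_{K_1},\dots,U|_{K_n})$ for binary teams in which the participant $c$ is a single vertex. Here the $K_i$ are the $\hy H$-components of $V\setminus\{c\}$.
\end{enumerate}
In {\rm(b)} the rule is needed only when $|K_i|\leq2$ for all $i$.
\end{proposition}

\begin{proof}
We name a one-vertex participant by its vertex.

(a) In Example \ref{ex-rec}, the teams $\tau$ and $\tau''$ are strict. For every construct $U$ of the simplex, $4(3(1(2)))$ and $4(3(2(1)))$ have equal coefficients in $\ast^\tau_{\{4\}}(U,4)$: both are $1$ if $U=3(1,2)$, and $0$ otherwise. In $\ast^{\tau''}_{\{4\}}(1(2),3,4)$ their coefficients are $1$ and $0$. So no value of $\ast^{\tau'}(1(2),3)$ satisfies \eqref{P}.

(b) Take the ternary team $\tau''$ of Example \ref{ex-dead}. For a construct $C$ on $\{2,4\}$, put $f(C)=\ast^{\tau''}_{\{3\}}(15,C,3)$. We write $\tau''$ as a grafting of anti-strict teams in two ways.

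First group $\{2,4\}$ and $\{3\}$ into the path $2-3-4$. The rule gives $\ast_{\{3\}}(C,3)=3(2,4)$ for every $C$, so \eqref{P} makes $f$ constant.

Next group $\{1,5\}$ and $\{2,4\}$ into a complete graph, which is a strict team. Then \eqref{P} gives $f(C)=\ast_{\{3\}}(\ast(15,C),3)$. By the rule, $3(2(1),5(4))$ has coefficient $1$ in $f(2(4))$, where it comes from the term $2(15(4))$ alone. It has coefficient $0$ in $f(24)$. So $f$ is not constant.
\end{proof}

\section{Open questions}\label{open}

\noindent$\bullet$ Suppose that (C1) and (C2) hold, that (C3) fails, and that $\hy H_{a_0}$ is not a graph. The weights for which \eqref{defstar} satisfies \eqref{P} are then $-1$ and finitely many numbers $\zeta-1$, where $\zeta\neq1$ is a root of unity. Which ones occur for a given pair? Over the reals, only $q=-2$ is concerned.

\smallskip
\noindent$\bullet$ Conditions (C1) and (C2) range over all tubes and all constructs. What is the complexity of deciding them when the hypergraphs are graphs?

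\begin{thebibliography}{CDO2}

\bibitem[BR]{BR} E.~Burgunder and M.~Ronco, \emph{Tridendriform structure on combinatorial Hopf algebras}, J. Algebra 324 (2010), 2860--2883.

\bibitem[CDO1]{CDO1} P.-L.~Curien, B.~Delcroix-Oger and J.~Obradovi\'c, \emph{Tridendriform algebras on hypergraph polytopes}, arXiv:2201.05365. Journal version: Algebr. Comb. 8 (2025), 201--234.

\bibitem[CDO2]{CDO2} P.-L.~Curien, B.~Delcroix-Oger and J.~Obradovi\'c, \emph{Tridendriform algebras on hypergraph polytopes, the other way around}, arXiv:2606.17755 (2026).

\bibitem[COI]{COI} P.-L.~Curien, J.~Obradovi\'c and J.~Ivanovi\'c, \emph{Syntactic aspects of hypergraph polytopes}, J. Homotopy Relat. Struct. 14 (2019), 235--279.

\bibitem[DP]{DP} K.~Do\v sen and Z.~Petri\'c, \emph{Hypergraph polytopes}, Topology Appl. 158 (2011), 1405--1444.

\bibitem[FS]{FS} S.~Forcey and D.~Springfield, \emph{Geometric combinatorial algebras: cyclohedron and simplex}, J. Algebraic Combin. 32 (2010), 597--627.

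\bibitem[LR]{LR} J.-L.~Loday and M.~Ronco, \emph{Trialgebras and families of polytopes}, Contemp. Math. 346 (2004), 369--398.

\bibitem[P]{P} A.~Postnikov, \emph{Permutohedra, associahedra, and beyond}, Int. Math. Res. Not. (2009), 1026--1106.

\bibitem[PRW]{PRW} A.~Postnikov, V.~Reiner and L.~Williams, \emph{Faces of generalized permutohedra}, Doc. Math. 13 (2008), 207--273.

\bibitem[R]{R} M.~Ronco, \emph{Generalized Tamari order}, in: Associahedra, Tamari Lattices and Related Structures, Progr. Math. 299, Birkh\"auser, 2012, 339--350.

\end{thebibliography}

\end{document}
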